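# Horseshoes and real non-integrability of the mixmaster equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen, Rugh and Rugh found numerically that the mixmaster equations have many unstable closed orbits when their first integral $I$ is negative, and inferred that the system is probably not integrable there. We prove that every level $I<0$ contains a Smale horseshoe, and hence the transversal homoclinic orbit they asked for. We also prove that every real-meromorphic first integral on such a level is constant. Finally, we construct closed orbits of their type $(1,n,n)$ for all large $n$ and find the asymptotics of the periods and stability eigenvalues. No computer assistance is used.

## 1. Introduction.

A statement that a Hamiltonian system is not integrable is only as strong as the class of first integrals it excludes. We shall admit every *real-meromorphic* function, i.e. every function which is locally a quotient of real-analytic functions. It need only be defined on one real energy level, and nothing is assumed about its complex singularities or its behaviour at infinity.

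The mixmaster equations have a first integral $I$. The level $I=0$ describes vacuum, while $I<0$ describes stiff matter of negative energy density, such as a massless phantom field. Contopoulos et al. [2] showed that the equations pass the reduced Painlevé test. Christiansen, Rugh and Rugh [1] nevertheless found about 200 unstable closed orbits for $I<0$. They pointed out that a proof of non-integrability would require a transversal homoclinic intersection, and left this open.

The other obstructions known to us are of a different kind. Latifi et al. [3] showed that the full Painlevé property fails. Morales-Ruiz and Ramis [4] excluded complete integrability by rational functions, using differential Galois theory along the Taub solutions. Llibre and Valls [5] excluded additional integrals which are of Darboux type, or are power series in the polynomial variables at the point where all scale factors and momenta vanish. None of this excludes analytic integrals on a real level with positive scale factors. The distinction matters, since the vacuum flow is integrable in a local sense [6, 7], although its approach to the singularity is chaotic [8, 9]. For $I<0$, chaos has been studied numerically and through approximate Kasner maps [10–12], but we know of no proof.

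We shall prove the following for each fixed $I<0$.

**(A)** *For every $N\ge2$ the level contains a compact hyperbolic invariant set on which the flow is a suspension of the full shift on $2N$ symbols. In particular there are hyperbolic closed orbits with transversal homoclinic orbits, and the topological entropy is positive.*

**(B)** *Every real-meromorphic first integral on the level is constant. Consequently, every real-meromorphic first integral on the whole phase space is functionally dependent on $I$.*

**(C)** *For every large $n$ there is a closed orbit along which one scale factor makes one large excursion while the other two oscillate $n$ times about each other. Its period $T_n$ and largest stability eigenvalue $\Lambda_n$ satisfy*
$$T_n\sim\sqrt{8\pi n/|I|},\qquad \Lambda_n\sim-\frac{16\pi}{3}Bn ,$$
*where $B>0$ is the constant defined in section 2. Two further eigenvalues lie on the unit circle and tend to $\pm i$.*

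The argument has three steps. First, we compute the $C^1$ limit of a return map along orbits which alternate between a Taub solution [13] and a long era of the small oscillations described by Belinski, Khalatnikov and Lifshitz [14]. This limit is singular, in the spirit of the anti-integrable limit of [15].

Second, we give a criterion for a horseshoe to exclude *all* meromorphic integrals. With three degrees of freedom a transversal homoclinic orbit is not enough, as the product of a planar horseshoe and a linear saddle shows (see [16] for criteria with non-resonance conditions). We combine Shilnikov's cross form [17], the blender mechanism of Bonatti and Díaz [18] and Moser's induction on derivatives [19].

Finally, we find in the limiting map a fixed point, which gives (C), and a hyperbolic cycle of length six, which gives (A) and (B).

## 2. The equations and the Taub solutions.

The equations are $2\ddot\alpha=(e^{2\beta}-e^{2\gamma})^2-e^{4\alpha}$ and its cyclic permutations, a dot denoting $d/d\tau$. In the variables $x=2\alpha$, $u=\beta+\gamma$, $w=\beta-\gamma$ they read
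$$
\begin{aligned}
\ddot x&=-e^{2x}+4e^{2u}\sinh^2w,\\
\ddot u&=e^{2x}-2e^{x+u}\cosh w,\\
\ddot w&=2e^{x+u}\sinh w-2e^{2u}\sinh2w .
\end{aligned}\tag{1}
$$
The Hamiltonian and the symplectic form are
$$H=-I=-2\dot x\dot u-\dot u^2+\dot w^2+V,\qquad V=e^{2x}-4e^{x+u}\cosh w+4e^{2u}\sinh^2w,\tag{2}$$
$$\varpi=-2\,d\dot u\wedge dx-2\,d(\dot x+\dot u)\wedge du+2\,d\dot w\wedge dw .\tag{3}$$
Adding $\log c$ to $x$ and $u$ and dividing $\tau$ by $c$ preserves (1) and multiplies $H$ by $c^2$. Hence the levels $M_h=\{H=h\}$, $h>0$, are analytic manifolds with equivalent flows.

Put $\Omega=x+2u$ and $S=\frac13(\dot x-\dot u)^2+\dot w^2$, so that $H=-\frac13\dot\Omega^2+S+V$. Then $M_h$ consists of two copies of the connected set $\{S+V\ge h\}$, one for each sign of $\dot\Omega$, glued along its non-empty boundary. Thus $M_h$ is connected. Also $\ddot\Omega=V$, so the derivative of $\dot\Omega e^{-\Omega/3}$ is $-(I+S)e^{-\Omega/3}$. This monotone quantity rules out horseshoes for $I\ge0$.

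The Taub solutions have $H=0$, $w=0$ and
$$e^x=\frac{v}{\cosh v\tau},\qquad e^{x+u}=\frac{v^2}{4\cosh^2\frac12(v\tau-\delta)},\qquad v=2e^r .\tag{4}$$
As $\tau\to\pm\infty$ we have $\dot x\to\mp2e^r$ and $u\to r\pm\delta$, exponentially fast. An infinitesimal perturbation $W$ of $w$ obeys
$$\ddot W+(4e^{2u}-2e^{x+u})W=0 .\tag{5}$$
For initial data $W(0)=e^{-r}\psi_1$, $\dot W(0)=\psi_2$, define
$$E_\pm=\lim_{\tau\to\pm\infty}(\dot W^2+4e^{2u}W^2).$$
The convergence is exponential, also for derivatives with respect to the parameters. By scaling, $E_\pm$ are smooth functions of $(\delta,\psi_1,\psi_2)$ alone.

For $r=\delta=0$ equation (5) is
$$\ddot W+QW=0,\qquad Q=(3-\operatorname{sech}^2\tau)^2-5 .$$
Let $W_e$ and $W_o$ be the solutions with initial data $(1,0)$ and $(0,1)$. Let $A,B,C$ be the limits as $\tau\to+\infty$ of
$$A_\tau=\dot W_e^2+QW_e^2,\qquad B_\tau=\dot W_e\dot W_o+QW_eW_o,\qquad C_\tau=\dot W_o^2+QW_o^2 .$$
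By parity, $E_\pm=A\psi_1^2\pm2B\psi_1\psi_2+C\psi_2^2$ at $\delta=0$.

We need the fact that $B>0$, which implies that (5) is not reflectionless. The Wronskian gives $A_\tau C_\tau=B_\tau^2+Q$. Where $Q>0$, put $D=(B_\tau^2+Q)^{1/2}$. The Cauchy–Schwarz inequality gives
$$|B_\tau-2QW_eW_o|\le D .$$
Since $\dot B_\tau=\dot QW_eW_o$, and $\dot Q>0$ for $\tau>0$, it follows that
$$\frac{d}{d\tau}(B_\tau+D)=\frac{\dot Q}{2D}\bigl(2W_eW_o(B_\tau+D)+1\bigr)\ge\frac{\dot Q}{2D}\Bigl(\frac{B_\tau^2-D^2}{Q}+1\Bigr)=0 .$$
Now $Q<0$ on $[0,\frac12]$. At $\tau=\frac12$ we therefore have $W_e\ge1$, $\dot W_e\ge0$, $W_o\ge\frac12$ and $\dot W_o\ge1$. Since $\frac85<Q(1)<2$, Sturm comparison with $\ddot W+2W=0$ on $[\frac12,1]$ gives
$$W_e(1)\ge\cos\tfrac1{\sqrt2}>\tfrac34,\qquad W_o(1)\ge\tfrac12\cos\tfrac1{\sqrt2}+\tfrac1{\sqrt2}\sin\tfrac1{\sqrt2}>\tfrac56 .$$
Thus $B_\tau+D\ge2QW_eW_o>2$ at $\tau=1$. Letting $\tau\to\infty$ we get $B+\sqrt{B^2+4}>2$, that is, $B>0$.

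At $\delta=0$, $\psi=\psi^*=(0,C^{-1/2})$ we have $E_\pm=1$ and
$$\frac{\partial(E_-,E_+)}{\partial(\psi_1,\psi_2)}=-8B\ne0 .\tag{6}$$
Near this point, $E_-$ and $E_+$ may replace $\psi_1$ and $\psi_2$ as coordinates.

## 3. Asymptotic analysis.

Consider the points of $M_h$ with
$$\dot x=0,\quad e^x=2e^r,\quad\dot u=2e^r\tanh\tfrac\delta2,\quad w=\sqrt h\,e^{-r}\psi_1,\quad\dot w=\sqrt h\,\psi_2 ,$$
where $(\delta,\psi)$ is near $(0,\psi^*)$ and $he^{-2r}$ is small. We determine $u$ from (2), on the branch for which $u-r$ tends to its Taub value as $he^{-2r}\to0$. These points form a section $\Sigma$, which is transversal because $\ddot x<0$. Let $P$ be its first return map, where defined.

Scaling changes only the coordinate $r$. Given a large integer $n$, we scale $M_h$ onto $M_\varepsilon$, with
$$\varepsilon=\frac8{\pi n},\qquad r\longmapsto r-\tfrac12\log\frac{\pi nh}{8}.\tag{7}$$
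The resulting coordinates $q=(r,\delta,E_-,E_+)$ will be called *$n$-coordinates*. We follow the solutions on $M_\varepsilon$ for $q$ in a small fixed neighbourhood of $q^*=(0,0,1,1)$. All estimates are uniform there.

**The Taub stage.** Put $w=\sqrt\varepsilon\,W$ and $L=(\log\varepsilon)^2$. The equations for $(x,u,W)$ and their initial data are smooth in $\varepsilon$. At $\varepsilon=0$ their solution is given by (4) and (5).

The variations of $x$ and $x+u$ along this solution satisfy decoupled equations $\ddot y=-a(\tau)y$, with $a$ exponentially decaying, and so grow at most linearly. They force the variation of $W$, whose homogeneous equation (5) has bounded solutions. Hence the propagator of the variational equations between any two times in $[0,L]$ is $O(L^2)$.

In a tube of fixed width about the solution, the vector field has bounded derivatives. By variation of constants, the largest deviation $\Delta$ from the solution with $\varepsilon=0$ satisfies $\Delta\le O(L^3)(\varepsilon+\Delta^2)$. By continuity, $\Delta=O(\varepsilon L^3)$ on $[0,L]$. The same formula, applied to the variational equations, shows that the first $q$-derivatives deviate by $O(\varepsilon L^8)$.

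Introduce
$$\xi=\varepsilon x,\quad p=\dot x,\quad\eta=\dot u/\varepsilon,\quad\omega=2e^u,\quad\dot W+i\omega W=\sqrt E\,e^{i\theta},$$
with $\theta$ continuous and $\theta(0)$ near $0$. The angle $\theta$ crosses multiples of $\pi$ only upwards, so it counts the zeros of $w$.

At $\tau=L$ we have $x<-L$, so $e^x$ is smaller than every power of $\varepsilon$. The energy relation (2) becomes
$$1=-\eta(2p+\dot u)+E+o(1),$$
where both the error and $\dot u$ tend to zero in $C^1$. This determines $\eta$. Thus, at $\tau=L$ and in $C^1$ as functions of $q$, we have $E\to E_+$, $\varepsilon\theta\to0$ and $(\xi,p,u,\eta)\to\iota_+(q)$, where
$$\iota_\pm(q)=\bigl(0,\ \mp2e^r,\ r\pm\delta,\ \pm\tfrac14e^{-r}(1-E_\pm)\bigr).\tag{8}$$

**The era of small oscillations.** For the moment, multiply the terms of (1) containing $e^x$ by a smooth cut-off equal to $1$ for $x\le-L$ and to $0$ for $x\ge1-L$. These terms and their $\xi$-derivatives are then smaller than every power of $\varepsilon$. For $Z=(\xi,p,u,\eta,E)$ in a compact set with $E>0$ we obtain
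$$
\begin{gathered}
\dot\xi=\varepsilon p,\qquad\dot p=\varepsilon E\sin^2\theta+O(\varepsilon^2),\qquad\dot u=\varepsilon\eta,\qquad\dot\eta=O(\varepsilon^2),\\
\dot E=\varepsilon\Bigl(2\eta E\sin^2\theta-\frac{4E^2}{3\omega}\sin^3\theta\cos\theta\Bigr)+O(\varepsilon^2),\qquad\dot\theta=\omega+O(\varepsilon).
\end{gathered}
$$
The derivatives of the remainders obey the same bounds.

With $\theta$ as independent variable, this is $dZ/d\theta=\varepsilon f(Z,\theta)+O(\varepsilon^2)$, where $f$ is periodic in $\theta$ with mean $\langle f\rangle$. Substitute $Z=\tilde Z+\varepsilon k(\tilde Z,\theta)$, where $\partial_\theta k=f-\langle f\rangle$, and put $\varphi=\varepsilon\theta$. Then
$$d\tilde Z/d\varphi=\langle f\rangle(\tilde Z)+O(\varepsilon),$$
and the $\tilde Z$-derivative of the remainder is also $O(\varepsilon)$. Apply Gronwall's inequality to this equation and to its variational equation. On bounded $\varphi$-intervals, the solution converges, together with its $q$-derivatives at fixed $\varphi$, to that of the averaged system
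$$\xi'=p,\quad p'=\tfrac12E,\quad u'=\eta,\quad\eta'=0,\quad E'=\eta E,\quad\varphi'=2e^u .\tag{9}$$
Here a prime is $d/ds$, and $s$ is the limit of $\varepsilon\tau$. The relation $E=1+2p\eta$ holds initially and is preserved. We write $\Phi^\varphi$ for the resulting flow on $(\xi,p,u,\eta)$, with $\varphi$ as time. Its vector field $(p,\frac12+p\eta,\eta,0)/2e^u$ has zero divergence.

For $q=q^*$ the solution is $u=\eta=0$, $\varphi=2s$, $p=\frac s2-2$, $\xi=\frac{s^2}4-2s$. For nearby $q$ and large $n$ we therefore have $p<-\frac12$ up to $\varphi=4$, and $\xi<-2$ for $4\le\varphi\le8$. So $x$ stays below $-L$ up to $\varphi=8$, and the cut-off has no effect.

**Matching.** By (7), $\varphi=8$ means $\theta=\pi n$. Let $G_n^\pm(q)$ be the value of $(\xi,p,u,\eta)$ when $\theta=\pm\pi n$. The symmetry $(\tau,w)\to(-\tau,-w)$ takes care of the minus sign, and we have proved that
$$G_n^\pm\longrightarrow\Phi^{\pm8}\circ\iota_\pm\qquad\text{in }C^1 .\tag{10}$$

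Suppose that $G_n^+(q)=G_n^-(\bar q)$. Both phase points have $w=0$. Their values of $\dot w$ have the same sign, and the same modulus by (2). They therefore coincide, and $\bar q$ lies on the orbit of $q$. In between, the orbit does not meet $\Sigma$: in the Taub stages $\dot x\neq0$, and elsewhere $x-u$ is large and negative. Hence $\bar q=P(q)$. The number $n$ is determined by the orbit, as the integer nearest to the increment of $\theta/2\pi$.

The limiting equation is $\Phi^{16}\iota_+(q)=\iota_-(\bar q)$, which holds for $q=\bar q=q^*$. To first order about this solution, (9) gives
$$\varphi=2e^{u(0)}s+\eta s^2,\qquad p=p(0)+\tfrac12E_+s+\tfrac14\eta s^2,\qquad\xi=p(0)s+\tfrac14E_+s^2+\tfrac1{12}\eta s^3 .$$
Writing $e_\pm=E_\pm-1$, we find that $\varphi=16$ at $s=8(1-r-\delta+e_+)$. The derivatives at $q^*$, applied to $(r,\delta,e_-,e_+)$, are then
$$
\begin{aligned}
D\iota_-&=\bigl(0,\ 2r,\ r-\delta,\ \tfrac14e_-\bigr),\\
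D(\Phi^{16}\iota_+)&=\bigl(-32r-16\delta+\tfrac{64}3e_+,\ -6r-4\delta+4e_+,\ r+\delta-2e_+,\ -\tfrac14e_+\bigr).
\end{aligned}\tag{11}
$$
The first component of the equation can thus be solved for $E_+$, and the other three for $\bar r,\bar\delta,\bar E_-$.

The solution is explicit. Let $u$ run from $m-d=r+\delta$ to $m+d=\bar r-\bar\delta$ in slow time $s_1$, and put $g(d)=d/\sinh d$. Since $2\eta p=E-1$, the return of $\xi$ to zero means that $E$ has time average $1$. As $E$ is proportional to $e^u$, this gives $E=g\,e^{u-m}$. The condition $\varphi=16$ gives $s_1=8ge^{-m}$, and $\eta=2d/s_1$. Evaluating $p=(E-1)/2\eta$ at the two ends, we obtain
$$e^r=e^{-m}(g+g'),\qquad e^{\bar r}=e^{-m}(g-g'),$$
where $g'$ is the derivative of $g$ at $d$. The case $d=0$ follows by continuity. Define
$$F(d)=d+\log(g-g')=\tfrac43d-\tfrac29d^2-\tfrac4{405}d^3+O(d^4),\qquad K(d)=F(d)-F(-d).\tag{12}$$
Then $c=(r,\delta)$ is carried to $\bar c=\mathcal T(c)$, where
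$$2r+\delta=F(-d),\qquad2\bar r-\bar\delta=F(d),\qquad\bar r-r=K(d)-2d .\tag{13}$$
The first equation defines $d$ as a function of $c$. The derivative of $\mathcal T$ at $0$ is $(r,\delta)\mapsto(-\delta/2,\,2r)$, with eigenvalues $\pm i$.

By (10), (11) and the implicit function theorem we reach the following conclusion. *In $n$-coordinates, the pairs near $(q^*,q^*)$ with $G_n^+(q)=G_n^-(\bar q)$ are given by*
$$\bar c=\mathcal T(c)+o(1),\qquad E_+=g(d)e^{-d}+o(1),\qquad\bar E_-=g(d)e^{d}+o(1),\tag{14}$$
*and they satisfy $\bar q=P(q)$. The remainders are functions of $(c,E_-,\bar E_+)$ on a fixed neighbourhood of $(0,1,1)$, and tend to zero in $C^1$ as $n\to\infty$.*

## 4. Horseshoes and non-integrability.

In this section we consider any analytic flow on a connected five-dimensional analytic manifold $M$. Let $\Pi$ be an iterate of the return map to a section with smooth coordinates $\zeta=(y_s,y_u,z_s,z_u)$. We use maximum norms, and "the cube" means $[-1,1]^4$. Fix $\lambda$ with $\frac12<|\lambda|<1$, and set
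$$b=\tfrac12(1-|\lambda|),\qquad\kappa=\tfrac14b(2|\lambda|-1),\qquad\chi=\tfrac14\kappa(1-|\lambda|),\qquad\mu=|\lambda|+\chi<1 .$$
Take a finite alphabet in which each letter $a$ carries a number $b_a=\pm b$, each sign occurring at least twice. To each letter we attach equations
$$\bar y_s=\lambda y_s+b_a+R_1,\qquad y_u=\lambda\bar y_u+b_a+R_2,\qquad\bar z_s=R_3,\qquad z_u=R_4 ,\tag{15}$$
and we make three assumptions.

1. The $R_i$ are $C^1$ functions of $(y_s,y_u,z_s,\bar z_u)$ on the cube, depending on $a$, with suprema and Lipschitz constants at most $\chi$.
2. Every solution satisfies $\bar\zeta=\Pi(\zeta)$, with $\Pi$ a local diffeomorphism at $\zeta$. No $\zeta$ occurs for two different letters.
3. The same holds with remainders that are functions of $(\bar y_s,\bar y_u,z_s,\bar z_u)$, and the two descriptions give the same pairs with $\zeta$ and $\bar\zeta$ in the cube.

The last assumption makes the situation symmetric under $\Pi\leftrightarrow\Pi^{-1}$, $s\leftrightarrow u$.

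**The horseshoe.** Given letters $(a_j)_{j\in\mathbb Z}$, the right-hand sides of (15) define an operator on sequences $(\zeta_j)$ in the cube. It is a $\mu$-contraction, and its values have norm at most $|\lambda|+b+\chi<1-2\kappa$. Its fixed point is the unique orbit in the cube with these letters.

If two letter sequences agree for $|j|\le l$, their points $\zeta_0$ differ by at most $2\mu^l$. Different sequences give different points, by assumption 2. The points $\zeta_0$ therefore form a compact set $X$ on which $\Pi$ is conjugate to the full shift.

Let $\Delta,\bar\Delta$ be the differences of two solutions of (15) with the same letter, or a tangent vector and its image. Write $\Delta^s=(\Delta y_s,\Delta z_s)$ and $\Delta^u=(\Delta y_u,\Delta z_u)$. From (15) we have $|\Delta^u|\le\mu\max(|\Delta^s|,|\Delta^u|,|\bar\Delta^u|)$, and hence
$$
\begin{aligned}
|\bar\Delta^s|&\le|\lambda||\Delta^s|+\chi\max(|\Delta^s|,|\bar\Delta^u|),\\
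|\Delta^u|&\le|\lambda||\bar\Delta^u|+\chi\max(|\Delta^s|,|\bar\Delta^u|).
\end{aligned}\tag{16}
$$
So the cone $|\Delta^s|\le|\Delta^u|$ is mapped strictly into itself and expanded by at least $\mu^{-1}$. The opposite cone behaves in the same way under $\Pi^{-1}$. By the cone criterion [20], $X$ is hyperbolic, with two-dimensional stable and unstable spaces $\mathsf E^s$ and $\mathsf E^u$. A constant letter sequence gives a hyperbolic fixed point. Changing one of its letters gives a homoclinic point, which is transversal because it belongs to $X$.

**Vertical curves.** Call $\Delta$ *vertical* if $\Delta'=(\Delta y_s,\Delta y_u,\Delta z_s)$ satisfies $|\Delta'|\le\kappa|\Delta z_u|$. In that case (15) gives $|\Delta z_u|\le\chi|\Delta\bar z_u|$, and then $|\bar\Delta'|\le4\chi|\Delta\bar z_u|$. Thus $\bar\Delta$ is vertical too.

A *vertical curve* is the graph of a $\kappa$-Lipschitz function of $z_u\in[-1,1]$. Suppose such a curve lies in the cube, and choose a letter. For each $\bar z_u\in[-1,1]$, the equation $z_u=R_4$ has a unique solution on the curve, by contraction. Hence a subarc is mapped onto a new vertical curve, which we call its *successor* for that letter.

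Call a vertical curve *central* if it lies in the cube and $|y_u|\le2b$ along it. For one choice of sign, $|y_u\mp b|\le b+2\kappa$ on the whole curve. Since $(b+2\kappa+\chi)/|\lambda|\le2b$, the successor for any letter of that sign is again central. We may continue indefinitely, with at least two letters available at each step. Intersecting the nested subarcs, we see that *every central curve contains at least two points whose forward orbits obey (15) and stay in the cube.*

**Secants of the horseshoe.** Fix $\zeta\in X$, with letters $(a_j)$. The contraction argument also applies to backward orbits with $(y_u,z_u)$ prescribed at the final time. So the points which have a backward orbit in the cube with letters $(a_j)_{j<0}$ form a graph $\mathcal W$ over $(y_u,z_u)\in[-1,1]^2$.

The difference of two such backward orbits is bounded, and so lies in the cone $|\Delta^s|\le|\Delta^u|$ at all times $j\le0$. From (16) we get
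$$|\Delta_j|\le\mu^{|j|}|\Delta_0|,\qquad|\Delta_0^s|\le\frac{\chi}{1-|\lambda|}|\Delta_0^u|=\frac\kappa4|\Delta_0^u| .\tag{17}$$

Given $l>0$, take the two backward orbits with letters $(a_j)_{j<l}$ which end at time $l$ with $(y_u,z_u)=(\pm b,0)$. Through their points at time $0$ draw the curves $\Gamma_\pm\subset\mathcal W$ on which $y_u$ is constant. They are vertical by (17). Their successors for $a_0,\dots,a_{l-1}$ pass through points of norm less than $1-2\kappa$, and so stay in the cube. The last successors satisfy $|y_u\mp b|\le2\kappa$ and are central.

Each of $\Gamma_\pm$ therefore contains two points of $X$ whose letters agree with those of $\zeta$ for $j<l$. These points tend to $\zeta$ as $l\to\infty$, and they provide two kinds of secants.

- Two points of $\Gamma_+$ have $|\Delta'|\le\frac\kappa4|\Delta z_u|$, by (17).
- A point of $\Gamma_+$ and a point of $\Gamma_-$ have $|\Delta y_u|\ge2b-4\kappa>2\kappa$ at time $l$. Their difference is not vertical at that time, so it was not vertical at time $0$.

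Normalize these secants and let $l\to\infty$ along a subsequence. We obtain two unit vectors, one with $|\Delta'|\le\frac\kappa4|\Delta z_u|$ and one with $|\Delta'|\ge\kappa|\Delta z_u|$. They are linearly independent. By (17) their backward iterates decay, so they span $\mathsf E^u(\zeta)$. By symmetry, limits of secants of $X$ also span $\mathsf E^s(\zeta)$.

**First integrals.** Let $\hat X$ be the union of the flow lines through $X$. Let $f$ be analytic on a connected coordinate neighbourhood $U\subset M$ meeting $\hat X$, and suppose that $f=0$ on $\hat X\cap U$. Then $df$ annihilates the flow direction and all limits of secants, so $df=0$ on $\hat X\cap U$. The same reasoning applies to each partial derivative of $f$. By induction all derivatives vanish on $\hat X\cap U$, and $f\equiv0$.

Now let $\mathcal F$ be a real-meromorphic first integral. By what we have just shown, a local denominator of $\mathcal F$ cannot vanish on a whole open piece of $\hat X$. So $\mathcal F$ is analytic on a connected neighbourhood $U$ of some point of $\hat X$. The flow preserves $\mathcal F$ as a meromorphic function, so $\mathcal F$ has the same value at any two points of one orbit at which it is analytic. Since $\hat X$ contains a dense orbit, $\mathcal F$ is constant on $\hat X\cap U$. It is then constant on $U$, and by connectedness on $M$.

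We conclude that *assumptions 1–3 imply the existence of a hyperbolic horseshoe and the absence of non-constant real-meromorphic first integrals.*

## 5. Closed orbits and horseshoes for $I<0$.

**The $(1,n,n)$ family.** Set $\bar q=q$ in (14). The limiting system has the solution $q^*$, which is non-degenerate since $1$ is not an eigenvalue of $D\mathcal T(0)$. For large $n$ there is thus a unique solution $q_n$ near $q^*$, and $q_n\to q^*$. By uniqueness it is invariant under $(\tau,w)\to(-\tau,-w)$, so that $\delta=\psi_1=0$. In the original variables the orbit starts with $\dot\alpha=0$, $\beta=\gamma$ and $\dot\beta=-\dot\gamma$.

The function $\beta-\gamma$ has $2n$ zeros per period. The period on $M_\varepsilon$ is $(8+o(1))/\varepsilon$. Scaling back to $M_h$ multiplies it by $\sqrt{\varepsilon/h}$, which gives $T_n\sim\sqrt{8\pi n/h}$.

The stability matrix is $DP=(DG_n^-)^{-1}DG_n^+$, evaluated at $q_n$. Since $\Phi$ preserves volume, (10) and (11) give
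$$
\det(\Lambda\,DG_n^--DG_n^+)\longrightarrow
\begin{vmatrix}32&16&0&-\frac{64}3\\2\Lambda+6&4&0&-4\\\Lambda-1&-\Lambda-1&0&2\\0&0&\frac\Lambda4&\frac14\end{vmatrix}
=-\frac{32}3\,\Lambda(\Lambda^2+1).\tag{18}
$$

The leading coefficient, $\det DG_n^-$, can be found from the fact that $G_n^-$ preserves the form (3). On the section $w=0$ we have exactly
$$\tfrac12\varpi^2=-4\,d\xi\wedge dp\wedge du\wedge d\eta .$$
On $\Sigma$ we have $\varpi=-2\,d\dot u\wedge d(x+u)+2\varepsilon\,d\dot W\wedge dW$. At $q_n$, the forms $d\dot u$, $d(x+u)$, $dW$, $d\dot W$ tend to $d\delta$, $2\,dr$, $d\psi_1$, $d\psi_2$. Together with (6) this gives
$$\tfrac12\varpi^2\sim-8\varepsilon\,dr\wedge d\delta\wedge d\psi_1\wedge d\psi_2\sim\frac\varepsilon B\,dr\wedge d\delta\wedge dE_-\wedge dE_+ .$$
Hence $\det DG_n^-\sim-\varepsilon/(4B)$. In particular, $DG_n^-$ is invertible.

By (18), three eigenvalues of $DP$ tend to $0$, $i$ and $-i$. The last two lie on the unit circle, because the spectrum is invariant under $\Lambda\mapsto1/\bar\Lambda$. Comparing the coefficients of $\Lambda^3$ in (18), we find for the fourth
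$$\Lambda_n\sim\operatorname{tr}DP\sim-\frac{128B}{3\varepsilon}=-\frac{16\pi}3Bn .$$
This proves (C).

These formulae can be compared with the tables of [1], where $I=-1$. The periods listed there give $(T_{46}^2-T_{40}^2)/6=25.128$, against $8\pi=25.133$. The orbit with $n=10$ has the symmetric initial data found above, and eigenvalues $0.0021\pm1.0000\,i$. The listed $\Lambda_n$ are negative, and their slope corresponds to $B\approx3.89$.

**A hyperbolic cycle.** The orbits just found have two elliptic eigenvalues, so they cannot belong to a hyperbolic set. We therefore let the number of oscillations $n_k$ vary from one return to the next. Describe the $k$-th point in $n_k$-coordinates, and put $\ell_k=\log(n_{k+1}/n_k)$. By (7) and (14), the limiting dynamics is
$$c_{k+1}=\mathcal T(c_k)-(\ell_k/2,\,0).\tag{19}$$
From (13) we have $2r_k+\delta_k=F(-d_k)$ and $2r_k-\delta_k=F(d_{k-1})-\ell_{k-1}$. So $(d_{k-1},d_k)$ serve as coordinates for $c_k$, and (19) is equivalent to
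$$F(d_{k-1})+J(d_k)-F(-d_{k+1})=\ell_{k-1}+\ell_k ,\tag{20}$$
where, by (12),
$$K(d)=\tfrac83d+O(d^3),\qquad J(d)=3K(d)-8d=-\tfrac8{135}d^3+O(d^5).$$

We look for a solution of period six of the form
$$(d_0,\dots,d_5)=(t,\ t_2,\ t,\ t_2,\ t_1,\ t_2),$$
with $\ell_k=\log(\nu_{k+1}/\nu_k)$ for a positive sequence $\nu_k$ of period six and $\nu_0=\nu_1=1$. The right-hand side of (20) is then $\log(\nu_{k+1}/\nu_{k-1})$. Such a sequence exists exactly when the left-hand sides sum to zero over the odd $k$ and over the even $k$, that is, when
$$2K(t)+K(t_1)+3J(t_2)=0,\qquad3K(t_2)+2J(t)+J(t_1)=0 .\tag{21}$$
For small $t$, the implicit function theorem gives
$$t_1=-2t+O(t^3),\qquad t_2=-\tfrac2{45}t^3+O(t^5).$$
We thus have a cycle $c_k^*$ of (19), with $c_k^*\to0$ and $\nu_k\to1$ as $t\to0$.

Its monodromy $\mathcal M$ is that of the recurrence
$$F'(d_{k-1})\,\sigma_{k-1}+J'(d_k)\,\sigma_k+F'(-d_{k+1})\,\sigma_{k+1}=0 .\tag{22}$$
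Since $F'=(g-g'')/(g-g')$ and $g$ is even, we have $F'(d)/F'(-d)=e^{2d-K(d)}$. The sum of the two equations (21) says that $\sum_k(K(d_k)-2d_k)=0$. Therefore
$$\det\mathcal M=\prod_k\frac{F'(d_k)}{F'(-d_k)}=1 .$$

Regard $\operatorname{tr}\mathcal M$ as a polynomial in the six coefficients $J'(d_k)$. Rescaling the $\sigma_k$ with odd $k$ conjugates $\mathcal M$. It multiplies the coefficients with even $k$ by a constant, and divides those with odd $k$ by the same constant. Each monomial of the trace therefore contains equally many even and odd coefficients. These are $O(t^2)$ and $O(t^6)$ respectively, so the non-constant monomials contribute $O(t^8)$.

The constant term is obtained by omitting $J'$ from (22), which decouples the even and odd indices. The odd indices have the multiplier
$$-\bigl(F'(t_2)/F'(-t_2)\bigr)^3=-e^{-2t_2+O(t_2^3)},$$
and the even indices have its reciprocal. Thus
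$$\operatorname{tr}\mathcal M=-2-4t_2^2+O(t^8)=-2-\tfrac{16}{2025}\,t^6+O(t^8).$$
We fix $t>0$ small. Then $\mathcal M$ has eigenvalues $\lambda\in(-1,-\frac12)$ and $\lambda^{-1}$, with eigenvectors $\mathbf e_s$ and $\mathbf e_u$.

**The alphabet.** Replace $\nu_4,\nu_5$ by $\nu_4e^{\vartheta_4},\nu_5e^{\vartheta_5}$. At $\vartheta=0$ and with $c_0=c_0^*$ fixed, (19) gives
$$\frac{\partial c_6}{\partial\vartheta_5}=\tfrac12\bigl(1-D\mathcal T(c_5^*)\bigr)\binom10,\qquad\frac{\partial c_6}{\partial\vartheta_4}=\tfrac12D\mathcal T(c_5^*)\bigl(1-D\mathcal T(c_4^*)\bigr)\binom10 .$$
As $t\to0$ these vectors tend to $(\frac12,-1)$ and $(\frac12,1)$, so we may assume that they are independent. Choose $(\vartheta_4,\vartheta_5)$ for which the first-order change of $c_6$ is $b(\mathbf e_s-\lambda^{-1}\mathbf e_u)$, with $b$ as in section 4.

Let $\rho>0$ be small, $n$ large and $N\ge2$. To the letter $(\pm,j)$, $0\le j<N$, we assign the oscillation numbers
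$$
\begin{gathered}
n_0=n_6=n,\qquad n_1=\lfloor n\nu_1\rfloor+j,\qquad n_2=\lfloor n\nu_2\rfloor,\qquad n_3=\lfloor n\nu_3\rfloor,\\
n_4=\lfloor n\nu_4e^{\pm\rho\vartheta_4}\rfloor,\qquad n_5=\lfloor n\nu_5e^{\pm\rho\vartheta_5}\rfloor .
\end{gathered}
$$

Consider the six copies of (14) with $n_0,\dots,n_5$, linking points $q_0,\dots,q_6$. Take $(c_0,E_{-,0},E_{+,6})$ as data. In the limit $n\to\infty$ the system is triangular: (19) gives $c_1,\dots,c_6$ in turn, and the $c_k$ give all the unknown $E_\pm$. By the implicit function theorem, the system for large $n$ has a unique solution near the cycle, and this converges in $C^1$ to the limiting one. Since $\mathcal T$ is invertible, the same solutions can also be parametrized by $(c_6,E_{-,0},E_{+,6})$, with the same convergence. They satisfy $q_6=P^6(q_0)$.

Finally, introduce coordinates on $\Sigma$ by
$$c=c_0^*+\rho\,(y_s\mathbf e_s+y_u\mathbf e_u),\qquad E_-=g(d_5)e^{d_5}+\sqrt\rho\,z_s,\qquad E_+=g(d_0)e^{-d_0}+\sqrt\rho\,z_u ,$$
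where the left-hand sides are $n$-coordinates and $d_0,d_5$ belong to the cycle. By Taylor's formula, the limiting relation between $q_0$ and $q_6$ is
$$\bar y_s=\lambda y_s\pm b+O(\rho),\qquad y_u=\lambda\bar y_u\pm b+O(\rho),\qquad\bar z_s=O(\sqrt\rho),\qquad z_u=O(\sqrt\rho).$$
The estimates hold in $C^1$ on the cube, for either parametrization.

Choose first $\rho$ small and then $n$ large. The exact relation is then (15), with remainders bounded by $\chi$, so assumptions 1 and 3 of section 4 hold. Assumption 2 holds because $\Sigma$ is transversal and an orbit determines its oscillation numbers. Section 4 therefore applies to $\Pi=P^6$ on the connected manifold $M_h$. The return time is bounded on the horseshoe, so the flow has positive entropy. This proves (A) and the first statement of (B).

For the second statement, cover phase space by countably many connected open sets on which the integral $\mathcal F$ is a quotient of analytic functions. Each denominator vanishes on an open piece of at most countably many levels. On every other level $I<0$, the function $\mathcal F$ restricts to a meromorphic integral and is constant. So $d\mathcal F\wedge dI=0$ on a dense subset of $\{I<0\}$, and hence identically.

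## 6. Concluding remarks

The non-integrability suggested by the numerical work in [1] holds in a strong form. On a level $I<0$ there is no additional real-meromorphic integral at all, whereas Liouville integrability would require two. The mechanism has two parts. Each passage near a Taub solution changes the energy of the small oscillations by an amount depending on their phase, because $B\ne0$. The long era that follows turns a small change of this energy into a change of phase about $n$ times larger.

We have not estimated how large $n$ must be, so the proof does not certify the individual short orbits tabulated in [1]. Nor does it exclude integrals defined only on the vacuum level $I=0$. The other suggestion of [1], that the Lyapunov exponent vanishes on average, is not settled here. Statement (C) does confirm the asymptotics on which that suggestion was based:
$$\frac{\log|\Lambda_n|}{T_n}\sim\sqrt{\frac{|I|}{8\pi}}\;\frac{\log n}{\sqrt n}.$$
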